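\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\setenumerate[0]{label=(\alph*)}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\makeatletter
\let\c@equation=\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\fp}{\mathbf{F}_p}
\newcommand{\fpd}{\mathbf{F}_{p^d}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Xsf}{\mathsf{X}}
\newcommand{\csf}{\mathsf{c}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\CHQ}{\mathsf{CH}_{\QQ}}
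\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Xbar}{\overline{\mathcal{X}}}
\newcommand{\Wscr}{\mathscr{W}}
\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\DeclareMathOperator{\Grif}{Grif}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}

\title{Strata-effectivity of Hodge-Chern monomials via a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Given a Hilbert modular variety in characteristic $p$, or the underlying stack of $G$-zips, Cooper and Goldring proved that every monomial in the classes of the Hodge line bundles is a non-negative combination of classes of strata closures, and they computed the coefficients. We give a shorter proof. When $p$ is inert, the indices of a monomial cut the Frobenius cycle into arcs. Each arc carries an effective divisor whose class telescopes, and the product of these divisors is a positive multiple of the monomial. This one identity gives both the positivity and the coefficients. We also deduce the Cooper-Goldring conjecture for all representations of groups of type $\Asf_1^d$ with a regular cocharacter.
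\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The purpose of this note is to derive the main theorem of Cooper-Goldring \cite[Th.~1.4.3]{CG}, with its explicit coefficients, by expanding one product of divisors in two ways. The argument is \S\ref{sec-proof}. It rests on two standard relations in the Chow ring, which we reprove in \S\ref{sec-background}. No result of \cite{CG} is used.

\subsection{Strata-effective classes}
Fix a prime $p$ and an algebraic closure $k$ of $\fp$. A connected, reductive $\fp$-group $G$ and a cocharacter $\mu$ of $G_k$ determine the stack $\Xcal=\GZip^{\mu}$ of Pink-Wedhorn-Ziegler \cite{PWZ}. It has finitely many points, its \emph{strata}. A smooth morphism $\zeta:X\to\Xcal$, called a smooth \emph{zip period map}, pulls them back to a stratification of $X$. Following \cite{CG}, a class in the rational Chow ring of $\Xcal$ or of $X$ is \emph{strata-effective} if it lies in the $\QQ_{\geq 0}$-span of the classes of the strata closures.

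Every $k$-representation $r$ of $G$ has a Griffiths bundle $\Grif(\Xcal,r)$, the sum of the steps of its Hodge filtration (\S\ref{sec-grif}). Cooper and Goldring conjecture that its Chern classes, the \emph{Hodge-Chern classes}, are always strata-effective \cite[Conj.~1.4.1]{CG}.

\subsection{Earlier work}
\subsubsection{The Siegel case, d'apr\`es Ekedahl-van der Geer}
The model for the conjecture is \cite[Th.~12.4]{EvdG}. On the moduli space of principally polarized abelian varieties mod $p$, each Chern class of the Hodge bundle is a positive multiple of the class of a closed $p$-rank locus.

\subsubsection{The Chow ring, d'apr\`es Brokemper and Wedhorn-Ziegler}
\label{sec-intro-relations}
The classes of the strata closures form a basis of $\CHQ^*(\Xcal)$ \cite{Br}, and \cite{WZ} expresses them in terms of Chern classes. Suppose that $G$ has type $\Asf_1^d$ and that $\mu$ is \emph{regular}, meaning that its parabolic is a Borel subgroup. Let $\Delta$ index the $d$ simple factors of $G^{\ad}_k$, and let $\sigma$ be the Frobenius permutation of $\Delta$. Each $i\in\Delta$ has a Hodge class $l_i\in\CHQ^1(\Xcal)$, and the strata $\Xcal^J$ are indexed by the subsets $J\subset\Delta$. One has
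\begin{equation}
\label{eq-relations}
l_i^2=0 \qquad\text{and}\qquad [\Xbar^J]=\prod_{j\in J}N_j, \quad\text{where } N_j:=pl_j-l_{\sigma(j)};
\end{equation}
see \cite[\S8.2]{WZ} and \cite[\S\S3, 5]{Co}. The problem is to go the other way, from the \emph{Hodge-Chern monomials} $L_I:=\prod_{i\in I}l_i$ to the strata.

\subsubsection{The Hilbert case, d'apr\`es Cooper-Goldring}
\label{sec-intro-CG}
The solution in \cite[\S4]{CG}, the only earlier one that we know, starts from an expansion $L_I=\sum_J a(I,J)[\Xbar^J]$ with unknown coefficients. It introduces a second family of classes $P_J=\prod_{j\in J}(pl_j+l_{\sigma(j)})$ and shows that they are dual to the strata classes up to scalars. A reciprocity law then relates $a(I,J)$ to a coefficient of $P_{\Delta\setminus J}$. That coefficient is computed first for intervals and then for arbitrary subsets. Finally, a K\"unneth isomorphism and a comparison of groups with the same adjoint group extend the result to all groups of type $\Asf_1^d$.

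\subsection{Strata-effectivity of Hodge-Chern classes}
Let $\alpha_i$ be the root of the $i$th factor for which $\mu_i:=\langle\alpha_i,\mu\rangle$ is positive. For $G=\Res_{\fpd/\fp}\GL(2)$, take $\Delta=\ZZ/d$ and $\sigma(i)=i+1$. Over $k$, the natural $2d$-dimensional representation of this group is the sum of the standard representations $V_i$ of the $d$ factors. These are irreducible and pairwise non-isomorphic, so its subrepresentations are the sums $r_S=\bigoplus_{i\in S}V_i$ with $S\subset\ZZ/d$.

\begin{theorem}[{Cooper-Goldring \cite[1.4.3, 4.2.4, 4.5.7]{CG}}]
\label{th-main}
Let $d\geq1$, let $G=\Res_{\fpd/\fp}\GL(2)$ and let $\mu$ be regular. For every $S\subset\ZZ/d$, all Chern classes of $\Grif(\Xcal,r_S)$ are strata-effective. Explicitly, the total Chern class is
\begin{equation}
\label{eq-chern}
\csf(\Grif(\Xcal,r_S))=\sum_{I\subset S}\Big(\prod_{i\in I}\mu_i\Big)L_I,
\end{equation}
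and if $I\neq\emptyset$ is represented by integers $i_1<\dots<i_m<i_{m+1}:=i_1+d$, then
\begin{equation}
\label{eq-main}
\big(p^d+(-1)^m\big)L_I=\sum_{\substack{j_1,\dots,j_m\\ i_t\leq j_t<i_{t+1}}}p^{\sum_{t=1}^m(i_{t+1}-1-j_t)}\,\big[\Xbar^{\{j_1,\dots,j_m\}}\big].
\end{equation}
\end{theorem}

The proof applies unchanged to each Frobenius orbit of any group of type $\Asf_1^d$. This gives part~\ref{item-monomials} of the next theorem, which is \cite[Th.~4.2.3]{CG}. Part~\ref{item-all-r} removes the restriction on the representation.

\begin{theorem}
\label{th-general}
Let $G$ be of type $\Asf_1^d$ and let $\mu$ be regular.
\begin{enumerate}
\item \label{item-monomials} For every $I\subset\Delta$, the monomial $L_I$ is strata-effective.
\item \label{item-all-r} For every $k$-representation $r$ of $G$, all Chern classes of $\Grif(\Xcal,r)$ are strata-effective.
\end{enumerate}
\end{theorem}

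By pullback we recover the application to Hilbert modular varieties \cite[Cor.~1.4.4, 4.3.4]{CG}; see~\ref{cor-hilbert}. The results of \cite{CG} on other groups, on curves and on the Cone Conjecture are not treated here.

\subsection{The method and its sources}
We exhibit the right-hand side of~\eqref{eq-main} as a product of $m$ divisor classes. This replaces all the steps listed in~\ref{sec-intro-CG}. We do not even need to know that the strata classes span the Chow ring. The basis theorem only tells us afterwards that the coefficients found are unique.

Both ingredients of the computation have precedents. The divisors come from products of powers of the partial Hasse invariants of Goren \cite{Go}. Such products and their telescoping weights appear, for instance, in Diamond-Kassaei \cite[\S4]{DK}, and the case $m=1$ of~\eqref{eq-main} is well known (see \cite[\S5]{DK}, \cite[4.2.6]{CG}). The observation that only two terms survive in a cyclic product of binomials is made in \cite[Lem.~4.5.3]{CG}, for products of top degree $d$. What we add is the choice of one divisor for each arc between consecutive elements of $I$.

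\section{Notation \texorpdfstring{\&}{and} Background}
\label{sec-background}
This section fixes conventions and proves the known relations~\eqref{eq-relations} by the standard arguments. Throughout, $G$ has type $\Asf_1^d$ and $\mu$ is regular. Chow rings of quotient stacks are the equivariant Chow rings of \cite{EG}, with rational coefficients.

\subsection{The stack of \texorpdfstring{$G$}{G}-zips}
Let $T$ be the centralizer of $\mu$, and let $B$ and $B^+$ be the Borel subgroups of non-positive and non-negative $\mu$-weights. Since $G$ is quasi-split, we may conjugate $\mu$ so that all three are defined over $\fp$. Let $\varphi$ be the Frobenius endomorphism of $G_k$, and let a bar denote projection to $T$. Then
\[
\Xcal=[E\backslash G_k],\qquad E=\{(x,y)\in B\times B^+\mid \varphi(\bar x)=\bar y\},\qquad (x,y)\cdot g=xgy^{-1},
\]
and the strata are given by the $E$-orbits. The arithmetic Frobenius $\sigma$ acts on the character group $\Xsf^*(T)$ with finite order. It satisfies $(\sigma\lambda)\circ\varphi=p\lambda$ and $\sigma\alpha_i=\alpha_{\sigma(i)}$.

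\subsection{Associated bundles}
A $B$-module $V$ gives a vector bundle $\Wscr(V)=[E\backslash(G_k\times V)]$ on $\Xcal$, where $(x,y)$ acts on $V$ through $x$. For $\lambda\in\Xsf^*(T)$ write $\csf_1(\lambda):=\csf_1(\Wscr(\lambda))$. The Chern roots of $\Wscr(V)$ are the $\csf_1(\lambda)$, as $\lambda$ runs over the weights of $V$. The Hodge classes are
\[
l_i:=-\tfrac12\csf_1(\alpha_i),\qquad i\in\Delta.
\]

\begin{lemma}
\label{lem-squares}
For every $G_k$-module $V$, one has $\csf(\Wscr(V))=1$. In particular, $l_i^2=0$ for all $i$.
\end{lemma}

\subsubsection{Proof}
The Galois twist ${}^\sigma V$ has weights $\sigma\lambda$, for $\lambda$ a weight of $V$. Letting $E$ act on it through $y$ instead of $x$ gives a bundle with Chern roots $\csf_1((\sigma\lambda)\circ\varphi)=p\,\csf_1(\lambda)$. The map $(g,v)\mapsto(g,gv)$ identifies this bundle with $\Wscr({}^\sigma V)$. Thus $\csf_n(\Wscr({}^\sigma V))=p^n\csf_n(\Wscr(V))$. Since $\sigma$ has finite order on weights, iterating gives $\csf_n(\Wscr(V))=0$ for $n>0$. The Lie algebra of the $i$th factor of $G_k^{\ad}$ has weights $0,\pm\alpha_i$, so $1-4l_i^2=1$. \qed

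\subsection{Strata}
Identify $G_k^{\ad}$ with $\PGL(2)^\Delta$ so that $B$ is lower triangular and $B^+$ is upper triangular. The smooth map $\pi:G_k\to G_k/B^+=(\PP^1)^\Delta$ records the first column of each component. Let $Z_j\subset G_k$ be the preimage of the divisor on which the coordinate of index $\sigma(j)$ is the $B$-fixed point $[0:1]$. The shift by $\sigma$ makes our labels agree with those of \cite{CG}.

\begin{lemma}
\label{lem-strata}
The strata closures are the substacks $\Xbar^J:=[E\backslash\bigcap_{j\in J}Z_j]$ for $J\subset\Delta$, and $[\Xbar^J]=\prod_{j\in J}N_j$.
\end{lemma}

\subsubsection{Proof}
The group $E$ contains the unipotent radical of $B\times B^+$. By the Lang-Steinberg theorem, the pairs $(t,\varphi(t))$ with $t\in T$ act transitively on each coset of $T$ in its normalizer. So the $E$-orbits are the $(B,B^+)$-double cosets, that is, the preimages of the $B$-orbits in $(\PP^1)^\Delta$. As $\pi$ is smooth, the $Z_j$ are smooth and transversal, and their intersections are the orbit closures.

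It remains to show that $Z_j$ has class $N_j$. Set $f(g)=M_{11}^2/\det M$, where the matrix $M$ represents the component of $g$ of index $\sigma(j)$. The function $f$ has divisor $2Z_j$, and $f(xgy^{-1})=\alpha_{\sigma(j)}(\bar x\bar y^{-1})f(g)$ for $(x,y)\in E$. Hence $f$ is a section of $\Wscr(\alpha_{\sigma(j)}-p\alpha_j)$, whose first Chern class is $2N_j$. \qed

\subsection{Griffiths bundles}
\label{sec-grif}
We follow \cite{Gol} and \cite[\S2.6]{CG}. Given $r:G_k\to\GL(V)$, let $\Fil^nV$ be the sum of the weight spaces with $\langle\lambda,\mu\rangle\leq-n$. It is a $B$-submodule. Choose $n_0$ with $\Fil^{n_0}V=V$ and put
\[
\Grif(\Xcal,r):=\bigoplus_{n>n_0}\Wscr(\Fil^nV).
\]
By~\ref{lem-squares}, its Chern classes do not depend on $n_0$.

\section{Hodge-Chern classes I: The product formula}

\subsection{Proof of Theorem~\ref{th-main}}
\label{sec-proof}

\subsubsection{Proof of~\eqref{eq-main}}
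\label{sec-product}
For $1\leq t\leq m$, since $N_j=pl_j-l_{j+1}$, the following sum telescopes:
\begin{equation}
\label{eq-telescope}
D_t:=\sum_{i_t\leq j<i_{t+1}}p^{\,i_{t+1}-1-j}N_j\;=\;p^{\,i_{t+1}-i_t}\,l_{i_t}-l_{i_{t+1}}.
\end{equation}
Expand $D_1\cdots D_m$ using the sums. The arcs $[i_t,i_{t+1})$ are disjoint in $\ZZ/d$, so each term is a product of distinct $N_j$. By~\ref{lem-strata}, the result is the right-hand side of~\eqref{eq-main}.

Now expand $D_1\cdots D_m$ using the binomials. Since $l_{i_{t+1}}^2=0$, a nonzero term which takes the second summand from $D_t$ must also take the second summand from the cyclically next factor. So either all the first summands are taken, giving $p^dL_I$, or all the second ones, giving $(-1)^mL_I$. The result is the left-hand side of~\eqref{eq-main}. \qed

\subsubsection{Proof of~\eqref{eq-chern} and conclusion}
The $B$-stable line in $V_i$ has weight $\frac12(\det V_i-\alpha_i)$, so its first Chern class is $l_i$ by~\ref{lem-squares}. This line equals $\Fil^nV_i$ for exactly $\mu_i$ values of $n$, and the other steps are $0$ or $V_i$. By~\ref{lem-squares} again,
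\[
\csf(\Grif(\Xcal,r_S))=\prod_{i\in S}(1+l_i)^{\mu_i}=\prod_{i\in S}(1+\mu_il_i),
\]
which is~\eqref{eq-chern}. Strata-effectivity follows because $\mu_i>0$, $p^d+(-1)^m>0$ and $L_\emptyset=[\Xcal]$. \qed

\subsection{The coefficients \texorpdfstring{\&}{and} their geometric meaning}

\subsubsection{An example in codimension two}
For $d=5$ and $I=\{1,3\}$, the arcs are $\{1,2\}$ and $\{3,4,0\}$. Thus
\[
(p^5+1)\,l_1l_3=(p^2l_1-l_3)(p^3l_3-l_1)=(pN_1+N_2)(p^2N_3+pN_4+N_0).
\]
Multiplying out gives the six terms of \cite[4.2.7]{CG}, where the last index set is misprinted as $\{1,2\}$ instead of $\{0,2\}$.

\subsubsection{Agreement with the formula of Cooper-Goldring}
A set $J$ with $|J|=m$ occurs in~\eqref{eq-main} exactly when it interlaces $I$. Equivalently, each arc $(j,j']$ between cyclically consecutive elements of $J$ contains exactly one element $i$ of $I$. That arc then contributes $i-j-1$ to the exponent of $p$. The arcs with more than one element are the $[a,b+1]$, where $[a,b]$ is a maximal interval of the complement of $J$. The one-element arcs contribute $0$, and since $|I|=|J|$, the condition on them follows from the condition on the others. This is the description of $a(I,J)$ in \cite[Prop.~4.5.7]{CG}.

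The exponent also equals $d-m-\sum_t(j_t-i_t)$. So it is $d-m$ for $J=I$ and lies between $0$ and $d-m-1$ otherwise, as stated in \cite[Th.~4.2.4]{CG}.

\subsubsection{Why no self-intersections occur}
It is pointed out in \cite[4.2.5]{CG} that multiplying together the expansions of the individual $l_i$ produces squares $N_j^2$, which have the wrong sign. Each of those expansions runs around the whole cycle. The sum~\eqref{eq-telescope} stops at the next element of $I$, so no $N_j$ is repeated.

\subsubsection{Iterated Verschiebung}
On a Hilbert modular variety at an inert prime, the partial Hasse invariants are the components $\omega_{j+1}\to\omega_j^{\otimes p}$ of Verschiebung. The sum~\eqref{eq-telescope} is the divisor of the composite $\omega_{i_{t+1}}\to\omega_{i_t}^{\otimes p^{n}}$, where $n=i_{t+1}-i_t$. So $(p^d+(-1)^m)L_I$ is represented by a complete intersection, the scheme on which these $m$ iterates of Verschiebung vanish.

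\section{Hodge-Chern classes II: Arbitrary representations \texorpdfstring{\&}{and} Hilbert modular varieties}

\subsection{Groups of type \texorpdfstring{$\Asf_1^d$}{a power of A1}}

\subsubsection{Proof of~\ref{th-general}\ref{item-monomials}}
\label{sec-orbits}
Let $O\subset\Delta$ be a $\sigma$-orbit which meets $I$. Identify it with $\ZZ/|O|$ so that $\sigma(i)=i+1$. The argument~\ref{sec-product} uses only~\ref{lem-squares} and~\ref{lem-strata}, so it gives~\eqref{eq-main} for $L_{I\cap O}$, with $|O|$ in place of $d$. Multiply these formulas over all such $O$. Distinct orbits are disjoint, and $[\Xbar^J][\Xbar^{J'}]=[\Xbar^{J\cup J'}]$ for disjoint $J,J'$ by~\ref{lem-strata}. Hence $L_I$ is strata-effective, and its coefficients are products of those given by~\eqref{eq-main}. \qed

\medskip
Part~\ref{item-all-r} of~\ref{th-general} follows from part~\ref{item-monomials} and the following extension of~\eqref{eq-chern}.

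\begin{proposition}
\label{prop-all-r}
Let $r$ be a $k$-representation of $G$. Put $\nu_i:=\frac12\mu_i\sum_\lambda\langle\lambda,\alpha_i^\vee\rangle^2\geq0$, where $\lambda$ runs over the weights of $r$ with multiplicity. Then
\[
\csf(\Grif(\Xcal,r))=\prod_{i\in\Delta}(1+\nu_il_i).
\]
\end{proposition}

\subsubsection{Proof}
Write $\lambda=\lambda^\circ+\frac12\sum_i\lambda_i\alpha_i$ with $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. Then $2\lambda^\circ$ is orthogonal to all coroots, so it is a character of $G_k$. By~\ref{lem-squares}, $\csf_1(\lambda)=-\sum_i\lambda_il_i$ and $\exp\csf_1(\lambda)=\prod_i(1-\lambda_il_i)$. The weight $\lambda$ occurs in $\Fil^nV$ for $-n_0-\langle\lambda,\mu\rangle$ values of $n>n_0$. So the Chern character is
\[
\ch(\Grif(\Xcal,r))=\sum_\lambda\Big(-n_0-\langle\lambda^\circ,\mu\rangle-\frac12\sum_j\mu_j\lambda_j\Big)\prod_i(1-\lambda_il_i).
\]
The Weyl group permutes the weights of $r$. It fixes $\lambda^\circ$ and changes the signs of the $\lambda_i$ independently. Hence all terms which are odd in some $\lambda_i$ cancel, and what remains in positive degree is $\sum_i\nu_il_i$. Since $\log\csf=\sum_{n\geq1}(-1)^{n-1}(n-1)!\,\ch_n$, the total Chern class is $\exp(\sum_i\nu_il_i)=\prod_i(1+\nu_il_i)$. \qed

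\subsection{Application to Hilbert modular varieties}
Let $F$ be a totally real field of degree $d$ in which $p$ is unramified. Let $X$ be the special $k$-fiber of a Hilbert modular variety for $F$ with hyperspecial level at $p$, or a suitable smooth toroidal compactification of it. The associated group $G$ has type $\Asf_1^d$ and $\mu$ is regular. As in \cite{CG}, we use that de Rham cohomology defines a smooth morphism $\zeta:X\to\Xcal$; see \cite{Zh}, and \cite{GK,An} for the compactification. The Ekedahl-Oort strata of $X$ are the preimages of the strata of $\Xcal$, and the Hodge line bundles $\omega_i$ satisfy $\csf_1(\omega_i)=\zeta^*l_i$.

A symplectic embedding of the Shimura datum gives a representation $V$ of $G$ with $\Fil^0V=V$ and $\Fil^2V=0$. Its de Rham bundle is $\zeta^*\Wscr(V)$ and its Hodge bundle is $\Omega=\zeta^*\Wscr(\Fil^1V)$.

\begin{corollary}
\label{cor-hilbert}
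Every monomial $\prod_{i\in I}\csf_1(\omega_i)$ is strata-effective on $X$, with the coefficients found in~\ref{sec-orbits}. For every symplectic embedding and every $k$-subrepresentation $V'\subset V$, all Chern classes of $\zeta^*\Wscr(V')\cap\Omega$ are strata-effective.
\end{corollary}

\subsubsection{Proof}
As $\zeta$ is smooth, $\zeta^*[\Xbar^J]$ is the class of the closure of $\zeta^{-1}(\Xcal^J)$. Moreover $\zeta^*\Wscr(V')\cap\Omega=\zeta^*\Wscr(\Fil^1V')$ is the pullback of $\Grif(\Xcal,V')$, formed with $n_0=0$. Both claims therefore follow from~\ref{th-general} by applying $\zeta^*$. \qed

\end{document}
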